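\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eq}{{\rm eq}}

\begin{document}

\title[A short existence proof for a free-boundary problem]{A short existence proof for a free-boundary problem describing two contiguous cell populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global existence theorem of Lorenzi, Murray and Ptashnyk for a free-boundary problem in which a proliferating cell population pushes a non-proliferating one. When cells are labelled by their initial positions, the problem becomes one parabolic equation on a fixed interval, coupled to an ordinary differential equation for the number of cells per label. The transmission conditions are absorbed into the weak formulation, and a single energy estimate, valid on any time interval, makes a Galerkin scheme converge. The free boundaries are recovered afterwards by integration. The argument needs less smoothness of the data than the original one and gives slightly more regular free boundaries.
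\end{abstract}

\maketitle

\section{Introduction}
Free-boundary problems arise naturally when cell populations press against one another without mixing. Starting from a chain of cells joined by nonlinear springs, and extending the method of~\cite{Murray}, Lorenzi, Murray and Ptashnyk~\cite{LMP} derived such a problem for two populations with different force laws, only one of which proliferates. It consists of two nonlinear diffusion equations on adjacent moving intervals. Both the density and the flux may jump at the interface.

The main analytical result of~\cite{LMP}, Theorem~3.3 there, is the existence of a strong solution on any time interval. The original proof, which is the only one we know of, straightens the free boundaries with cut-off functions, as in~\cite{DuLin}. A local solution is then obtained from two nested fixed-point arguments, one for the densities and one for the boundary velocities. Its continuation relies on a barrier for the interface velocity, on estimates for the time-differentiated equations and on localised gradient estimates.

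In this paper we prove the theorem by working in coordinates that move with the cells. We take as unknowns the intercellular force and the number of cells descended from a unit length of the initial tissue. The free boundaries then disappear from the equations, and no convection term takes their place. Proliferation enters through a bounded source and through a coefficient whose time derivative has the favourable sign. As a result, one energy estimate gives global existence directly.

Coordinates of this kind have a long history. The cumulative mass was used to construct segregated solutions in~\cite{BGHP}, and mass coordinates were applied to a one-phase cell adhesion problem in~\cite{Anguige} and to a cross-diffusion system without growth in~\cite{SS}. For contact inhibition models with growth, segregated solutions were obtained in~\cite{BDM,BHIM} by coupling a parabolic equation with transport along the flow. The closest construction to ours is that of~\cite{GSV}, where Lagrangian coordinates fix the interface, the reaction term is absorbed by an auxiliary elliptic problem, and the solution is local in time. We instead write the deformation gradient as a growth factor times an elastic factor, an idea taken from morphoelasticity~\cite{RHM}; see~\cite{BD} for a one-dimensional analysis. Testing a Galerkin scheme with the time derivative~\cite{Evans} and comparing solutions in $L^1$~\cite{Vazquez} are standard devices. Our contribution is to show that together these ideas suffice for the problem of~\cite{LMP}. No existence, regularity or comparison theorem for parabolic equations is invoked.

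Section~\ref{sec:form} recalls the problem and explains the change of variables. Section~\ref{sec:ex} contains the theorem and its proof, and Section~\ref{sec:disc} some closing comments. Appendix~\ref{app} concerns two conditions that are implicit in~\cite{LMP} and explicit here, and shows that neither can be omitted.

\section{Formulation of the free-boundary problem and passage to material coordinates}
\label{sec:form}

\subsection{Formulation of the free-boundary problem}
Populations $A$ and $B$ have densities $\rho_A$ and $\rho_B$ and occupy the intervals
$$
\Omega_A(t)=(s_0,s_1(t)),\qquad \Omega_B(t)=(s_1(t),s_2(t)),
$$
where $s_0$ is fixed. Population $l\in\{A,B\}$ has a force law $F_l$, a damping coefficient $\eta_l>0$ and an equilibrium density $\rho_l^\eq>0$. We write
$$
\Phi_l(\rho)=\frac{1}{\eta_l}F_l\Big(\frac1\rho\Big),\qquad
D_l=\Phi_l' \ \text{ on } (\rho_l^\eq,\infty),\qquad D_l=0\ \text{ on } (0,\rho_l^\eq].
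$$
The growth rates are $G_A=G$ and $G_B=0$. Given $T>0$, the densities are to satisfy
\begin{equation}\label{pde}
\partial_t\rho_l=\partial_x\big(D_l(\rho_l)\,\partial_x\rho_l\big)+G_l(\rho_l)\rho_l
\quad\text{in } Q_l=\{(t,x):0<t<T,\ x\in\Omega_l(t)\}.
\end{equation}
In terms of the cell velocities $w_l=-\partial_x\Phi_l(\rho_l)/\rho_l$, the boundary, transmission and free-boundary conditions of~\cite[Definition~3.2]{LMP} read
\begin{equation}\label{bc}
\begin{aligned}
&w_A=0 &&\text{at } x=s_0,\\
&\Phi_A(\rho_A)=\Phi_B(\rho_B),\qquad s_1'=w_A=w_B\quad &&\text{at } x=s_1(t),\\
&s_2'=w_B=2\,\Phi_B(\rho_B) &&\text{at } x=s_2(t).
\end{aligned}
\end{equation}
Finally, for given $s_0<s_1^*<s_2^*$, the initial conditions are
\begin{equation}\label{ic}
s_1(0)=s_1^*,\qquad s_2(0)=s_2^*,\qquad \rho_l(0,\cdot)=\rho_l^0\ \text{ in } \Omega_l^*=\Omega_l(0).
\end{equation}

\subsection{Derivation of the problem in material coordinates}
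The calculation in this subsection is formal and serves only to motivate the proof and fix notation. Let $I=(s_0,s_2^*)$, and let $r(t,y)$ be the trajectory of the velocity field that starts at $y\in I$. For $y\in\Omega_l^*$ put
$$
u=\Phi_l\big(\rho_l(t,r)\big),\qquad \mu=\rho_l(t,r)\,\partial_y r .
$$
With $\Phi_l^{-1}$ denoting the inverse of $\Phi_l$ on $[\rho_l^\eq,\infty)$, the intercellular distance and the growth rate are the following functions of $u$:
\begin{equation}\label{vg}
v_l=1/\Phi_l^{-1},\qquad g_l=G_l\circ\Phi_l^{-1}.
\end{equation}
We drop the index $l$ when it is determined by $y$. Thus $v(u)$, $g(u)$, $\rho^0$ and $u^0$ stand for $v_l(u)$, $g_l(u)$, $\rho_l^0$ and $\Phi_l(\rho_l^0)$ on $\Omega_l^*$.

Equation~\eqref{pde} is the balance law $\partial_t\rho_l+\partial_x(\rho_lw_l)=G_l(\rho_l)\rho_l$, which says that $\partial_t\mu=g(u)\mu$. Hence
\begin{equation}\label{mu}
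\mu(t,y)=\rho^0(y)\exp\int_0^t g\big(u(\tau,y)\big)\,d\tau .
\end{equation}
Moreover, $\partial_yr=\mu v(u)$ and $\partial_tr=-\partial_yu/\mu$, so that
$$
\partial_t\big(\mu v(u)\big)=-\partial_y\big(\partial_yu/\mu\big).
$$
By~\eqref{bc}, both $u$ and $\partial_yu/\mu$ are continuous at $s_1^*$, and $\partial_yu/\mu$ equals $0$ at $s_0$ and $-2u$ at $s_2^*$. The equation and these four conditions are expressed by the single identity
\begin{equation}\label{weak}
\int_I\partial_t\big(\mu v(u)\big)\varphi\,dy=a_\mu(u,\varphi)\qquad\text{for all }\varphi\in H^1(I),
\end{equation}
where $u(t,\cdot)\in H^1(I)$ and
$$
a_\mu(u,\varphi)=\int_I\frac{\partial_yu\,\partial_y\varphi}{\mu}\,dy+2u(s_2^*)\varphi(s_2^*).
$$

\section{Global existence for the free-boundary problem}
\label{sec:ex}
We shall solve~\eqref{mu},~\eqref{weak} and then reverse the above calculation.

\begin{assumption}\label{ass}
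For $l=A,B$ the data satisfy the following conditions.
\begin{itemize}
\item[(i)] $\Phi_l$ is continuous and vanishes on $(0,\rho_l^\eq]$. On $(\rho_l^\eq,\infty)$ its derivative $D_l$ is of class $C^1$, is bounded on bounded sets, and satisfies $D_l\ge d_l>0$.
\item[(ii)] $G$ is nonnegative and locally Lipschitz on $(0,\infty)$, and vanishes on $[\rho^{\rm M},\infty)$ for some $\rho^{\rm M}>\rho_A^\eq$.
\item[(iii)] $\rho_l^0\in H^1(\Omega_l^*)$ and $\rho_l^0\ge\rho_l^\eq$.
\end{itemize}
\end{assumption}

These conditions follow from~\cite[Assumption~3.1]{LMP}. We also use the notion of solution of~\cite{LMP}.

\begin{definition}\label{def}
A solution of~\eqref{pde}--\eqref{ic} consists of $s_1,s_2\in W^{1,3}(0,T)$, with $s_0<s_1<s_2$, and bounded functions $\rho_l\ge\rho_l^\eq$ in $H^1(0,T;L^2(\Omega_l(t)))\cap L^2(0,T;H^2(\Omega_l(t)))$, that is, with $\partial_t\rho_l,\partial_x\rho_l,\partial_x^2\rho_l\in L^2(Q_l)$, such that \eqref{pde} holds a.e., \eqref{bc} holds for a.e.\ $t$, and \eqref{ic} holds.
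\end{definition}

This regularity calls for two further conditions. The first is compatibility at the interface,
\begin{equation}\label{C}
\Phi_A\big(\rho_A^0(s_1^*)\big)=\Phi_B\big(\rho_B^0(s_1^*)\big).
\end{equation}
The second matters only for $\partial_x^2\rho_l$:
\begin{equation}\label{R}
\begin{aligned}
&\text{either }\ \rho_l^0>\rho_l^\eq \text{ on } \overline{\Omega_l^*}\ \text{ for } l=A,B,\\
&\text{or }\ D_l'(\rho) \text{ stays bounded as } \rho\downarrow\rho_l^\eq\ \text{ for } l=A,B.
\end{aligned}
\end{equation}
Both are used in the proof in~\cite{LMP}, although they are not listed in the statement. That proof invokes~\eqref{C} to bound $s_1'$, and it restricts itself at the outset to $\rho_l^0>\rho_l^\eq$. The second alternative in~\eqref{R} is automatic if the smoothness of $D_l$ assumed there is understood up to $\rho_l^\eq$. By Appendix~\ref{app}, existence in the sense of Definition~\ref{def} is false if either~\eqref{C} or~\eqref{R} is dropped.

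\begin{theorem}\label{thm}
Let Assumption~\ref{ass} and~\eqref{C} hold, let $T>0$, and put $K=\max\{\Phi_A(\rho^{\rm M}),\max u^0\}$. Then there exist $s_1,s_2\in W^{1,4}(0,T)$, with $s_0<s_1<s_2$, and $\rho_l\in C(\overline{Q_l})$ that satisfy~\eqref{pde}--\eqref{ic} and
$$
\rho_l^\eq\le\rho_l\le\Phi_l^{-1}(K),\qquad
\rho_l\in L^\infty(0,T;H^1(\Omega_l(t))),\qquad
\partial_t\rho_l,\ \partial_x^2\Phi_l(\rho_l)\in L^2(Q_l).
$$
If~\eqref{R} holds, then also $\partial_x^2\rho_l\in L^2(Q_l)$, so that this is a solution in the sense of Definition~\ref{def}.
\end{theorem}

\begin{proof}
Condition~\eqref{C} gives $u^0\in H^1(I)$, and $0\le u^0\le K$. We use~\eqref{vg} on $[0,K]$ only. There $g_l$ is Lipschitz and nonnegative with $g_l(K)=0$, while $v_l'(u)=-1/(\rho^2D_l(\rho))$ for $u=\Phi_l(\rho)>0$. Extend $v_l$ continuously to $\mathbb R$ with slope $-1$, and extend $g_l$ to a nonnegative Lipschitz function that vanishes outside $(-1,K)$. Then, for some $\kappa,\gamma>0$,
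\begin{equation}\label{struct}
\kappa\le -v_l'\le 1/\kappa\ \text{ a.e.\ in }\mathbb R,\qquad 0\le g_l\le\gamma .
\end{equation}
The proof has five steps.

\medskip\noindent
{\it Step 1: Galerkin scheme and energy estimate.}
Let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces of $H^1(I)$ that contain $u^0$ and have dense union. Let $v_l^n$ be mollifications of $v_l$. They satisfy~\eqref{struct} and converge to $v_l$ uniformly, so $|g_lv_l^n|\le\Lambda$ on $\mathbb R$ with $\Lambda$ independent of $n$. We seek $u_n(t)\in E_n$ and $\mu_n(t)\in L^\infty(I)$, with initial values $u^0$ and $\rho^0$, such that
\begin{equation}\label{gal}
\partial_t\mu_n=g(u_n)\mu_n,\qquad
\int_I\partial_t\big(\mu_nv^n(u_n)\big)\varphi\,dy=a_{\mu_n}(u_n,\varphi)\quad\text{for all }\varphi\in E_n .
\end{equation}
In view of the first equation, the second is equivalent to
\begin{equation}\label{gal2}
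\int_I\mu_n\,|(v^n)'(u_n)|\,\partial_tu_n\,\varphi\,dy+a_{\mu_n}(u_n,\varphi)=\int_I\mu_n\,g(u_n)v^n(u_n)\,\varphi\,dy .
\end{equation}
The matrix multiplying $\partial_tu_n$ is positive definite by~\eqref{struct}. Hence~\eqref{gal} is an ordinary differential equation for $(u_n,\log\mu_n)$ in the Banach space $E_n\times L^\infty(I)$, with a right-hand side that is Lipschitz on bounded sets. By the Picard--Lindel\"of theorem it has a $C^1$ solution, which continues as long as it stays bounded. For $t\le T$ the first equation gives
\begin{equation}\label{mub}
\rho^0\le\mu_n\le e^{\gamma T}\rho^0 .
\end{equation}
Since $\mu_n$ is nondecreasing in time, we have $\frac{d}{dt}a_{\mu_n}(u_n,u_n)\le2a_{\mu_n}(u_n,\partial_tu_n)$. We take $\varphi=2\partial_tu_n$ in~\eqref{gal2} and use $2\Lambda|\partial_tu_n|\le\kappa|\partial_tu_n|^2+\Lambda^2/\kappa$ to obtain
\begin{equation}\label{energy}
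\kappa\int_I\mu_n|\partial_tu_n|^2dy+\frac{d}{dt}\,a_{\mu_n}(u_n,u_n)\le\frac{\Lambda^2}{\kappa}\,e^{\gamma T}\int_I\rho^0\,dy .
\end{equation}
By~\eqref{mub}, $a_{\mu_n}(\varphi,\varphi)$ is comparable to $\|\varphi\|_{H^1(I)}^2$, uniformly in $n$ and $t$. Therefore the solution exists on $[0,T]$, and
\begin{equation}\label{bound}
(u_n)\ \text{ is bounded in }\ L^\infty(0,T;H^1(I))\cap H^1(0,T;L^2(I)).
\end{equation}

\medskip\noindent
{\it Step 2: passage to the limit.}
From~\eqref{bound} and the inequality $\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^1}$, applied to $f=u_n(t)-u_n(t')$, we get
\begin{equation}\label{holder}
|u_n(t,y)-u_n(t',y')|\le C\big(|t-t'|^{1/4}+|y-y'|^{1/2}\big).
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $[0,T]\times\overline I$ to some $u$. This function lies in the space in~\eqref{bound}, $u(0)=u^0$, and $\partial_yu_n\rightharpoonup\partial_yu$ in $L^2((0,T)\times I)$. It follows that $\mu_n$ converges uniformly to the function $\mu$ in~\eqref{mu}, and that $\mu_nv^n(u_n)\to\mu v(u)$ uniformly. The time derivatives of $\mu_nv^n(u_n)$ are bounded in $L^2((0,T)\times I)$ by \eqref{struct}, \eqref{mub} and~\eqref{bound}, so they converge weakly to $\partial_t(\mu v(u))$.

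For fixed $\varphi\in\bigcup_kE_k$, both sides of the second equation in~\eqref{gal} thus converge weakly in $L^2(0,T)$ to the corresponding sides of~\eqref{weak}. Using a countable dense set of such $\varphi$, we conclude that~\eqref{weak} holds for a.e.\ $t$.

\medskip\noindent
{\it Step 3: upper and lower bounds for $u$.}
For $\omega\in H^1(I)$, $f\in L^2(I)$ and $k\ge0$,
\begin{equation}\label{kato}
a_\mu(\omega,\varphi)=\int_If\varphi\,dy\ \text{ for all }\varphi\in H^1(I)
\quad\Longrightarrow\quad\int_{\{\omega>k\}}f\,dy\ge0 .
\end{equation}
Indeed, $a_\mu(\omega,\varphi)\ge0$ for $\varphi=\min\{1,(\omega-k)_+/\delta\}$, and we let $\delta\downarrow0$.

The function $z=\mu\,(v(K)-v(u))\in H^1(0,T;L^2(I))$ is positive exactly where $u>K$, and there $\partial_t\mu=0$. Hence \eqref{weak} and~\eqref{kato} give
$$
\frac{d}{dt}\int_Iz_+\,dy=-\int_{\{u>K\}}\partial_t\big(\mu v(u)\big)\,dy\le0 .
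$$
Since $z_+(0)=0$, we obtain $u\le K$.

For the lower bound, let $m=0$ on $\Omega_A^*$ and $m(y)=\int_{s_1^*}^y\rho_B^0$ on $\overline{\Omega_B^*}$, and put
$$
M=m(s_2^*),\qquad
\varepsilon(t)=\frac{\min u^0}{M+M^2}\,e^{-2t/(\kappa M)},\qquad
\psi=\varepsilon(t)\,(M+M^2-m^2).
$$
Then $0\le\varepsilon M\le\psi\le\min u^0$, and in particular $v(\psi)>0$. Since $\mu=\rho_B^0$ on $\Omega_B^*$, we have $\partial_y\psi/\mu=-2\varepsilon m$ and $m'\le\mu$ on $I$. An integration by parts and~\eqref{struct} yield, respectively,
$$
a_\mu(\psi,\varphi)=\int_I2\varepsilon m'\varphi\,dy,\qquad
\partial_t\big(\mu v(\psi)\big)\ge\mu\,\partial_tv(\psi)\ge\frac{2\mu\psi}{M}\ge2\varepsilon m' .
$$
The function $\tilde z=\mu\,(v(u)-v(\psi))$ is positive exactly where $\psi>u$. Applying~\eqref{kato} with $\omega=\psi-u$ and $k=0$, we find
$$
\frac{d}{dt}\int_I\tilde z_+\,dy\le\int_{\{\psi>u\}}\Big[\partial_t\big(\mu v(u)\big)-2\varepsilon m'\Big]dy\le0 .
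$$
Since $\tilde z_+(0)=0$, we obtain $u\ge\psi$. Altogether,
\begin{equation}\label{range}
0\le M\varepsilon(T)\le u\le K\quad\text{on }[0,T]\times\overline I,
\end{equation}
so $v(u)$ and $g(u)$ are given by the original formulas~\eqref{vg}.

\medskip\noindent
{\it Step 4: construction of the free boundaries and of the densities.}
Put $V=-\partial_yu/\mu$, which lies in $L^\infty(0,T;L^2(I))$. Identity~\eqref{weak} says that $V\in L^2(0,T;H^1(I))$ and that, for a.e.\ $t$,
\begin{equation}\label{V}
\partial_yV=\partial_t\big(\mu v(u)\big),\qquad V(t,s_0)=0,\qquad V(t,s_2^*)=2u(t,s_2^*).
\end{equation}
As $\|V\|_{L^\infty(I)}^2\le2\|V\|_{L^2(I)}\|\partial_yV\|_{L^2(I)}$, we also have $V\in L^4(0,T;C(\overline I))$. Define
$$
r(t,y)=s_0+\int_{s_0}^y\mu v(u)\,dy',\qquad s_j(t)=r(t,s_j^*),\quad j=1,2 .
$$
From $\rho^0v(u^0)=1$ and~\eqref{V} we get $r(t,y)=y+\int_0^tV(\tau,y)\,d\tau$. Hence $s_j(0)=s_j^*$ and $s_j'=V(\cdot,s_j^*)\in L^4(0,T)$.

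On each rectangle $[0,T]\times\overline{\Omega_l^*}$ the function $\partial_yr=\mu v_l(u)$ is continuous and lies between two positive constants. Thus $s_0<s_1<s_2$, and $(t,y)\mapsto(t,r(t,y))$ is a homeomorphism of this rectangle onto $\overline{Q_l}$. For fixed $t$ it is a $C^1$ diffeomorphism, bi-Lipschitz uniformly in $t$. We may therefore define $\rho_l$ and $w_l$ by
$$
\rho_l\big(t,r(t,y)\big)=\Phi_l^{-1}\big(u(t,y)\big),\qquad w_l\big(t,r(t,y)\big)=V(t,y),\qquad y\in\overline{\Omega_l^*}.
$$
Then $\rho_l$ is continuous, satisfies~\eqref{ic}, and lies between $\rho_l^\eq$ and $\Phi_l^{-1}(K)$. Since $\Phi_l^{-1}$ is Lipschitz,
\begin{equation}\label{reg}
\rho_l\in L^\infty(0,T;H^1(\Omega_l(t))),\qquad w_l\in L^2(0,T;H^1(\Omega_l(t))).
\end{equation}
Moreover, $\partial_yr=\mu/\rho_l$ gives
\begin{equation}\label{flux}
\rho_l\,dx=\mu\,dy,\qquad \partial_x\Phi_l(\rho_l)=\frac{\partial_yu}{\partial_yr}=-\rho_lw_l .
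\end{equation}
So $w_l$ is the velocity that appears in~\eqref{bc}. All the conditions~\eqref{bc} now follow from~\eqref{V}, from $s_j'=V(\cdot,s_j^*)$, and from the continuity of $u(t,\cdot)$ and $V(t,\cdot)$ at $s_1^*$.

\medskip\noindent
{\it Step 5: verification of~\eqref{pde} and regularity.}
In one dimension $H^1$ is an algebra, so \eqref{reg} and~\eqref{flux} give $\partial_x\Phi_l(\rho_l)\in L^2(0,T;H^1(\Omega_l(t)))$. We also have $\partial_x\Phi_l(\rho_l)=D_l(\rho_l)\partial_x\rho_l$ a.e., both sides being zero a.e.\ on $\{\rho_l=\rho_l^\eq\}$.

Let $\phi\in C_c^\infty(Q_l)$. For each $y\in\Omega_l^*$ the function $t\mapsto\mu(t,y)\phi(t,r(t,y))$ is absolutely continuous and vanishes at $0$ and $T$. Using~\eqref{mu}, $\partial_tr=V$ and~\eqref{flux}, we find
$$
0=\int_{\Omega_l^*}\int_0^T\frac{d}{dt}\big[\mu\,\phi(t,r)\big]\,dt\,dy
=\int_{Q_l}\rho_l\big[G_l(\rho_l)\phi+\partial_t\phi+w_l\,\partial_x\phi\big]\,dx\,dt .
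$$
This means that $\partial_t\rho_l=\partial_x^2\Phi_l(\rho_l)+G_l(\rho_l)\rho_l$ in the sense of distributions. The right-hand side is in $L^2(Q_l)$, so $\partial_t\rho_l\in L^2(Q_l)$ and~\eqref{pde} holds a.e.

Finally, assume~\eqref{R}. In the first case $\varepsilon(T)>0$, so $\rho_l$ stays away from $\rho_l^\eq$ by~\eqref{range}. In the second case $1/D_l$ is Lipschitz on $(\rho_l^\eq,\Phi_l^{-1}(K)]$. In both cases there is a Lipschitz function $b_l$ with $b_l(\rho_l)=1/D_l(\rho_l)$ wherever $\rho_l>\rho_l^\eq$. Then
$$
\partial_x\rho_l=b_l(\rho_l)\,\partial_x\Phi_l(\rho_l)\in L^2(0,T;H^1(\Omega_l(t))),
$$
again by~\eqref{reg} and the algebra property.
\end{proof}

\begin{remark}
The conclusion is unchanged if $H^1(0,T;L^2(\Omega_l(t)))$ is defined by pulling back to $\Omega_l^*$, either affinely or by the map used in~\cite{LMP}. The time derivative then acquires a term bounded by $C(|s_1'|+|s_2'|)|\partial_x\rho_l|$, which is square integrable by~\eqref{reg}.
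\end{remark}

\begin{remark}
Of the condition $F_l\in H^1(0,\infty)$ in~\cite{LMP} we have kept only continuity. Read literally, that condition makes $\Phi_l$ bounded, which conflicts with the bound $D_l\ge d_l$ on the whole half-line, also assumed there. Our proof uses $\Phi_l$ only on $[\rho_l^\eq,\Phi_l^{-1}(K)]$. It therefore covers bounded force laws as well, provided that both $\Phi_l$ attain the value $K$ and Assumption~\ref{ass}(i) holds up to the corresponding densities.
\end{remark}

\section{Discussion}
\label{sec:disc}
We have obtained the existence theorem of~\cite{LMP} from a Galerkin scheme, the estimate~\eqref{energy} and an elementary comparison argument. Two features of the material description account for the saving. First, the boundaries do not occur in~\eqref{mu},~\eqref{weak}, so there is no need to iterate on their velocities or to bound these pointwise. Second, the right-hand side of~\eqref{energy} is a constant. The corresponding estimate in~\cite{LMP} contains the sixth power of the $L^2$ norm of the gradient, which is why it is local in time and has to be supplemented by estimates of higher order.

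Along the way, $C^3$ initial densities have been replaced by $H^1$ ones, the monotone $C^3$ growth rate by a locally Lipschitz one, and $s_j\in W^{1,3}$ by $s_j\in W^{1,4}$. We have not addressed uniqueness, or the travelling waves studied in~\cite{LMP}. The formulation~\eqref{mu},~\eqref{weak} may be a convenient starting point for studying convergence to these waves.

\appendix

\section{The role of conditions \eqref{C} and \eqref{R}}
\label{app}
This appendix is not used in the proof of Theorem~\ref{thm}. It shows that neither condition can be removed, even for smooth initial data.

\medskip\noindent
{\it Condition~\eqref{C} is necessary.}
Suppose that $\rho_l^0\in H^2(\Omega_l^*)$, as is the case in~\cite{LMP}, and that a solution in the sense of Definition~\ref{def} exists. Let $\hat\rho_l(t)$ be the pull-back of $\rho_l(t,\cdot)$ to $\Omega_l^*$ by the increasing affine map. Since $s_j'\in L^3(0,T)$ and $\partial_x\rho_l\in L^2(Q_l)$, we have $\partial_t\hat\rho_l\in L^{6/5}(0,T;L^2(\Omega_l^*))$. Hence $e_l(t)=\hat\rho_l(t)-\rho_l^0$ satisfies $\|e_l(t)\|_{L^2}\le Ct^{1/6}$.

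As $\sum_l\|e_l(t)\|_{H^2}^2$ is integrable, there are times $t_k\downarrow0$ at which~\eqref{bc} holds and $\|e_l(t_k)\|_{H^2}=o(t_k^{-1/2})$ for both $l$. The Gagliardo--Nirenberg inequality gives
$$
\|e_l(t_k)\|_{L^\infty}\le C\|e_l(t_k)\|_{L^2}^{3/4}\|e_l(t_k)\|_{H^2}^{1/4}\le C\,t_k^{1/8}\,o(t_k^{-1/8})\to0 .
$$
Passing to the limit in $\Phi_A(\rho_A)=\Phi_B(\rho_B)$ at $(t_k,s_1(t_k))$ yields~\eqref{C}.

\medskip\noindent
{\it Condition~\eqref{R} cannot be omitted.}
Let $D_B(\rho_B^\eq+\xi)=2+\sin(\xi^{-3})$ for $\xi>0$. This function is smooth on the open half-line and takes values in $[1,3]$. Choose smooth data that satisfy Assumption~\ref{ass} and~\eqref{C}, with $\rho_B^0(x_0)=\rho_B^\eq$ and $\rho_B^0(x_1)>\rho_B^\eq+1$ at two points $x_0<x_1$ of $\Omega_B^*$.

Suppose that a solution in the sense of Definition~\ref{def} exists. For small $\tau$ the rectangle $(0,\tau)\times(x_0,x_1)$ lies in $Q_B$. There $\rho_B\in H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2)\subset L^\infty(0,\tau;H^1)$, so $\rho_B$ obeys a H\"older estimate of the form~\eqref{holder}. Decreasing $\tau$ if necessary, we see that $\rho_B(t,\cdot)-\rho_B^\eq$ takes every value in $[Ct^{1/4},1]$ on $[x_0,x_1]$. Therefore, for a.e.\ $t<\tau$,
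$$
h(t):=\int_{Ct^{1/4}}^1|D_B'(\rho_B^\eq+\xi)|^{1/2}d\xi\le
\int_{(x_0,x_1)\cap\{\rho_B>\rho_B^\eq\}}|D_B'(\rho_B)|^{1/2}\,|\partial_x\rho_B|\,dx .
$$
On $\{\rho_B>\rho_B^\eq\}$, equation~\eqref{pde} gives $D_B'(\rho_B)|\partial_x\rho_B|^2=\partial_t\rho_B-D_B(\rho_B)\partial_x^2\rho_B\in L^2$, so $h\in L^4(0,\tau)$. On the other hand, the substitution $\sigma=1/\xi$ shows that, for some $c>0$ and all small $t$,
$$
h(t)=\sqrt3\int_1^{1/(Ct^{1/4})}|\cos(\sigma^3)|^{1/2}\,d\sigma\ge c\,t^{-1/4}.
$$
Since $t^{-1/4}\notin L^4(0,\tau)$, this is a contradiction. For such data the first part of Theorem~\ref{thm} still applies, and only the property $\partial_x^2\rho_l\in L^2(Q_l)$ is lost.

\end{document}
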